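\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Qb}{\overline{Q}}

\title{A Short Proof of the Convergence of the Allen-Cahn Equation to
Mean Curvature Flow with $90^\circ$-Contact Angle in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abels and Moser proved that well-prepared solutions of the Allen-Cahn equation with Neumann
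boundary condition in a planar domain stay, for a short time, within $\Oc(\eps^{5/2})$ in strong
norms of an asymptotic expansion built on a mean curvature flow with $90^\circ$-contact angle.
We give a short, self-contained proof of this theorem. The spectral estimate is obtained by
completing one square on the whole domain. The same square controls the cubic term in the
difference estimate. As a consequence, the result holds on the entire time interval of the given
smooth flow.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} Primary 35K57; Secondary 35B25, 53E10.\\
\textbf{Key words:} Allen-Cahn equation, sharp interface limit, contact angle, spectral estimate.

\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded smooth domain with outer unit normal $\nu$. For small
$\eps>0$ we study the problem
\begin{alignat}{2}
\partial_tu^\eps-\Delta u^\eps+\eps^{-2}f'(u^\eps)&=0&\qquad&\text{in }\Omega\times(0,T_0],\label{AC1}\\
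\partial_\nu u^\eps&=0&&\text{on }\partial\Omega\times[0,T_0],\label{AC2}\\
u^\eps|_{t=0}&=u_0^\eps&&\text{in }\Omega,\label{AC3}
\end{alignat}
which goes back to Allen and Cahn \cite{AC}. After adding a constant to the potential, the
assumptions on it read
\[
f\in C^\infty(\R),\qquad f(\pm1)=f'(\pm1)=0,\qquad f''(\pm1)>0,\qquad f>0\text{ in }(-1,1).
\]
Solutions typically form layers of width $\eps$ between the phases $\pm1$. As $\eps\to0$, the layers
turn into curves that move by curvature and meet $\partial\Omega$ at a right angle. This was derived
formally by Rubinstein, Sternberg and Keller \cite{RSK}. It was justified with comparison arguments
by Chen \cite{ChenGen} and Katsoulakis, Kossioris and Reitich \cite{KKR}, and for varifold solutions
by Mizuno and Tonegawa \cite{MT}. The relative entropy method of Fischer, Laux and Simon \cite{FLS},
adapted to boundary contact by Hensel and Moser \cite{HM}, gives $L^1$-rates of order at best $\eps$.

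Finer information comes from the method of de Mottoni and Schatzman \cite{deMS}, which has two steps:
\begin{enumerate}
\item Build an approximate solution $u_A^\eps$ by asymptotic expansion.
\item Bound $u^\eps-u_A^\eps$ by means of a lower bound for the operator
$-\Delta+\eps^{-2}f''(u_A^\eps)$; see also Chen \cite{ChenSp} and Abels and Liu \cite{ALiu}.
\end{enumerate}
Abels and Moser \cite[Theorem 6.1]{AM} carried this out in the presence of contact points. They showed
that an initial $L^2$-error of order $\eps^{5/2}$ leads, on a short time interval, to errors of the
same order in $L^2$ and in certain gradient norms. Moser \cite{Moser} treated higher dimensions and
systems, and reached the full time interval with longer expansions and smaller initial errors. Both
works localize the spectral estimate at the contact points. In \cite{AM} the local estimate requires
a second asymptotic expansion, for the first eigenfunction, and an analysis of the bilinear form on
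the blocks of an orthogonal splitting.

The purpose of this paper is to prove the theorem of Abels and Moser in a simpler way. The result is
Theorem \ref{th_main}. It has the same hypotheses, norms and rate, and it holds up to the time $T_0$.
There are three simplifications.

The main one is in Section \ref{sec_SE}. We take a vector field $\xi$ that extends the normal of the
curve and is tangent to $\partial\Omega$. With $W=\sqrt{2f}$ we integrate the square of
\[
\xi\cdot\nabla\psi-\big(\eps^{-1}W'(u_A^\eps)-\tfrac12\diverg\xi\big)\psi
\]
by parts. This gives the spectral estimate, together with the tangential gradient, on all of $\Omega$
at once. The boundary layer of $u_A^\eps$ contributes a term that a trace inequality absorbs. No
eigenfunction, splitting or partition of unity is needed.

Secondly, in Section \ref{sec_diff} one more integration by parts bounds the cubic term by the same
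square. This replaces the anisotropic interpolation inequalities of \cite{ALiu,AM} and removes the
restriction to short times.

Thirdly, in Section \ref{sec_exp} we expand in the true distances from the curve and from
$\partial\Omega$, around a centred profile. Then one height function suffices and very few terms
appear. All model problems are solved by a single lemma in Section \ref{sec_prelim}.

Several ingredients are taken from earlier work. The stretched variable with a height function is
used as in Chen, Hilhorst and Logak \cite{CHL}. The boundary layer ansatz and the splitting of the
half-plane problem along the derivative of the profile are those of \cite{AM}, which builds on
Alikakos, Chen and Fusco \cite{ACF}. Vector fields like $\xi$ are the calibrations of \cite{FLS,HM},
and our square can be viewed as a linearized form of the Modica-Mortola square used there; a related
identity for stationary solutions appears in Gazoulis \cite{Gaz}. In one dimension it is Jacobi's
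classical factorization. The exponential weights in Lemma \ref{lem_model} are Agmon's \cite{Agmon}.
The proofs use no result of these papers, only textbook facts on Sobolev spaces and on elliptic and
parabolic equations.

\section{Preliminaries}\label{sec_prelim}
\subsection{Setting and Notation}\label{sec_setting}
Put $I=[-1,1]$, $Q_T=\Omega\times(0,T)$ and $\Qb=\overline\Omega\times[0,T_0]$. The limit flow is given as
in \cite[Section 2.2]{AM}. Thus $X_0:I\times[0,T_0]\to\overline\Omega$ is smooth and each $X_0(\cdot,t)$ is an
embedding. The curve $\Gamma_t=X_0(I,t)$ meets $\partial\Omega$ only at $p^\pm(t)=X_0(\pm1,t)$, and there
orthogonally. Its normal velocity equals its curvature. The set $\Gamma=\bigcup_t\Gamma_t\times\{t\}$
separates $\Qb$ into two parts $Q^\pm$, one on each side.

The norms in the theorem refer to coordinates near $\Gamma$. Let
$X:[-2\delta,2\delta]\times I\times[0,T_0]\to\overline\Omega$ be \emph{any} smooth map with $X|_{r=0}=X_0$ such that
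$(r,s,t)\mapsto(X(r,s,t),t)$ is a diffeomorphism onto a neighbourhood of $\Gamma$ in $\Qb$. The map used in
\cite{AM} is one example. We write $\Gamma(\delta)=\{|r|<\delta\}$, with time slices $\Gamma_t(\delta)$, define $\Gamma(2\delta)$
likewise, and set
\[
\nabla_\tau\psi=(\partial_sX\cdot\nabla\psi)\nabla s,\qquad \partial_n\psi=\partial_rX\cdot\nabla\psi .
\]
These coordinates serve only to state the estimates.

We abbreviate $P=\partial_t-\Delta$ and $\Sc(u)=Pu+\eps^{-2}f'(u)$. The symbol $\|\cdot\|$ denotes the $L^2$-norm,
taken over $\Omega$ except in Section \ref{sec_model}. The constants $c,C>0$ and those implicit in
$\Oc(\cdot)$ do not depend on $\eps$, $x$ or $t$. Throughout, $\eps$ is sufficiently small.

\subsection{Distance Functions and the Field $\xi$}
Extend $X_0$ smoothly to $s$ slightly outside $I$. By transversality the new arcs lie outside
$\overline\Omega$. On a small neighbourhood $U$ of $\Gamma$ in $\Qb$, let $d$ be the signed distance from the
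extended curve and $z$ the parameter of the nearest point. Both are smooth, and
\[
|\nabla d|=1,\quad \nabla d\cdot\nabla z=0,\quad\nabla z\ne0\quad\text{in }U,\qquad\qquad Pd=0\quad\text{on }\Gamma .
\]
The last identity is the equation of motion. After shrinking $U$ we continue $d$ to a smooth function
on $\Qb$ with $\pm d>0$ in $Q^\pm$. A smooth function on $\Gamma$ is a function of $(z,t)\in I\times[0,T_0]$.
Extending it smoothly in $z$ and inserting $z(x,t)$ gives a smooth function $a$ on $U$ with
$\nabla a\cdot\nabla d=0$. We call $a$ a \emph{normal extension}.

Let $\sigma\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near
$\partial\Omega$, so that $\nabla\sigma=-\nu$ on $\partial\Omega$. The points $p^\pm(t)$ are the only common zeros of $d$ and
$\sigma$, and $\nabla d\cdot\nabla\sigma=0$ there by the angle condition. Fix $\delta_0>0$ so small that
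$\{|d|\le2\delta_0\}\subset U\cap\Gamma(2\delta)$ and that $\{|d|\le2\delta_0,\ \sigma\le2\delta_0\}$ consists of two pieces $U^\pm$,
on which $|\nabla\sigma|=1$ and $(d,\sigma,t)$ are coordinates. Using these coordinates near the contact points
and $(d,z,t)$ elsewhere, we see that \emph{a smooth function vanishing on $\Gamma$ is $d$ times a smooth
function}, and that for each $c>0$
\begin{equation}\label{eq_volumes}
\int_\Omega e^{-c|d|/\eps}+\int_{\partial\Omega}e^{-c|d|/\eps}\le C\eps,\qquad
\int_\Omega e^{-c(|d|+\sigma)/\eps}\le C\eps^2 .
\end{equation}

\begin{Lemma}\label{lem_xi}
There is a smooth field $\xi:\Qb\to\R^2$ with $\xi\cdot\nu=0$ on $\partial\Omega$, $\xi=\nabla d$ on $\Gamma$, and
\[
cd^2\le1-|\xi|^2\le Cd^2,\qquad |\xi\cdot\nabla d-1|\le Cd^2\qquad\text{in }\Qb.
\]
\end{Lemma}
\begin{proof}
Along $\partial\Omega$ the zeros of $d$ are simple, and $\partial_\nu d$ vanishes at them. Hence
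$\partial_\nu d=kd$ on $\partial\Omega\times[0,T_0]$ for some $k\in C^\infty(\Qb)$. Set
\[
\zeta=\nabla d+kd\,\nabla\sigma,\qquad \xi=\frac{\zeta}{(|\zeta|^2+d^2)^{1/2}} .
\]
The denominator never vanishes, $\zeta\cdot\nu=0$ on $\partial\Omega$, and $1-|\xi|^2=d^2/(|\zeta|^2+d^2)$. On $\Gamma$ we
have $\xi=\nabla d$. The last bound follows from $2(1-\xi\cdot\nabla d)=1-|\xi|^2+|\xi-\nabla d|^2$ in $U$.
\end{proof}

\subsection{The Optimal Profile and the Model Problems}\label{sec_model}
The function $2f(u)/(1-u^2)^2$ is smooth and positive on a neighbourhood of $[-1,1]$. There
$W(u):=(1-u^2)\sqrt{2f(u)/(1-u^2)^2}$ is smooth and $W^2=2f$, so
\begin{equation}\label{eq_W}
f'=WW',\qquad f''=(W')^2+WW'',\qquad f'''=3W'W''+WW'''.
\end{equation}
The \emph{optimal profile} $\theta:\R\to(-1,1)$ is the solution of $\theta'=W(\theta)$. It is unique up to
translation and satisfies $\theta''=f'(\theta)$. Since $\pm1$ are simple zeros of $W$, the function $\theta\mp1$
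and all its derivatives decay exponentially at $\pm\infty$. We fix the translation by
\begin{equation}\label{eq_centre}
\int_\R\rho\,\theta'(\rho)^2\,d\rho=0 .
\end{equation}

Let $D$ be either $\R$, with variable $y=\rho$, or $\R^2_+=\R\times(0,\infty)$, with variable $y=(\rho,H)$. In both
cases put $\Lc=-\Delta_y+f''(\theta(\rho))$, and note that $\Lc\theta'=0$. Let $\Ec(D)$ be the space of those
$w\in C^\infty(\overline D)$ for which there is an $\eta>0$ such that $w$ and each of its derivatives is
$\Oc(e^{-\eta|y|})$. This space is stable under differentiation and under multiplication by polynomials.

\begin{Lemma}\label{lem_model}
\begin{enumerate}
\item If $G\in\Ec(\R)$ and $\int_\R G\theta'=0$, then $\Lc w=G$ has a solution $w\in\Ec(\R)$.
\item Let $G\in\Ec(\R^2_+)$, $g\in\Ec(\R)$ and $\lambda=-\big(\int_{\R^2_+}G\theta'+\int_\R g\theta'\big)/\int_\R(\theta')^2$. Then there is
a $w\in\Ec(\R^2_+)$ with $\Lc w=G$ and $-\partial_Hw|_{H=0}=g+\lambda\theta'$.
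\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\Pi$ be the $L^2(\R)$-orthogonal projection onto $\R\theta'$, acting in the variable $\rho$.

\emph{Reduction.} In 2.\ we replace $g$ by $g+\lambda\theta'$, so that $\lambda=0$. Next we subtract $e^{-H}g(\rho)$ from
the unknown. Since $\int_{\R^2_+}\theta'\Lc(e^{-H}g)=-\int_\R g\theta'$, this reduces the problem to $g=0$ and
$\Pi G=\bar G(H)\theta'$ with $\int_0^\infty\bar G=0$. The function
\[
w_0=-\theta'(\rho)\int_H^\infty(H'-H)\,\bar G(H')\,dH'\in\Ec(\R^2_+)
\]
satisfies $\Lc w_0=\Pi G$ and $\partial_Hw_0|_{H=0}=0$, and we subtract it as well. So in both parts we may
assume $\Pi G=0$, and the boundary condition in 2.\ is homogeneous.

\emph{Existence.} Let $\af(w,v)=\int_D\nabla w\cdot\nabla v+f''(\theta)wv$. We claim that
\begin{equation}\label{eq_coercive}
\af(w,w)+\|\Pi w\|^2\ge c\|w\|_{H^1(D)}^2\qquad\text{for all }w\in H^1(D).
\end{equation}
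For $D=\R$, integration by parts and \eqref{eq_W} give $\af(w,w)=\int_\R(w'-W'(\theta)w)^2$, which vanishes
only on $\R\theta'$. So the left side of \eqref{eq_coercive} is positive for $w\neq0$. It is a compact
perturbation of a coercive form, because $f''(\theta)\ge c$ outside a bounded interval. Hence it is
coercive. Integration in $H$ gives the case $D=\R^2_+$.

By the Lax-Milgram theorem there is a $w\in H^1(D)$ with $\af(w,v)+\int_D\Pi w\,\Pi v=\int_DGv$ for all
$v\in H^1(D)$. Take $v=\Pi w$. The right side is zero, while $\af(w,\Pi w)$ equals $0$ for $D=\R$ and
$\|\partial_H\Pi w\|^2$ for $D=\R^2_+$. Thus $\Pi w=0$, and $w$ is a weak solution.

\emph{Decay.} For small $\eta>0$ and $n\in\mathbb N$ let $\varphi=\eta\min\{|y|,n\}$, $\varphi_0=\varphi|_{\rho=0}$ and
$v=e^\varphi w$. Since $\Pi(e^{\varphi_0}w)=0$ and $|\varphi-\varphi_0|\le\eta|\rho|$,
\[
\|\Pi v\|=\big\|\Pi\big((1-e^{\varphi_0-\varphi})v\big)\big\|\le C\big\|(e^{\eta|\rho|}-1)\theta'\big\|_{L^2(\R)}\|v\|\le C\eta\|v\| .
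\]
Testing the equation with $e^{2\varphi}w$ gives $\af(v,v)=\int_De^\varphi Gv+|\nabla\varphi|^2v^2$. So \eqref{eq_coercive}
implies $c\|v\|^2\le\|e^{\eta|y|}G\|\,\|v\|+C\eta^2\|v\|^2$. We fix $\eta$ small and let $n\to\infty$ to get
$e^{\eta|y|}w\in L^2(D)$. All derivatives of $f''(\theta)$ are bounded, so the interior and Neumann boundary
$H^k$-estimates on unit balls hold with constants independent of the centre. Together with the Sobolev
embedding they give $w\in\Ec(D)$.
\end{proof}

\section{Asymptotic Expansion and Construction of the Approximate Solution}\label{sec_exp}
Let $h$ be a normal extension of a smooth function on $\Gamma$. It is independent of $\eps$ and will be
chosen in Section \ref{sec_uA}. In $\{|d|\le2\delta_0\}$ we use the stretched variables
\[
\rho=\frac d\eps-\eps h,\qquad H=\frac\sigma\eps .
\]
Then
\begin{equation}\label{eq_rho}
d=\eps\rho+\eps^2h,\qquad |\nabla\rho|^2=\eps^{-2}+\Oc(\eps^2),\qquad P\rho=\eps^{-1}Pd-\eps Ph=\Oc(1+|\rho|).
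\end{equation}
We write $\Oc_I(\eps^k)$ for terms bounded by $C\eps^ke^{-c|\rho|}$, and $\Oc_B(\eps^k)$ for terms bounded by
$C\eps^ke^{-c(|\rho|+H)}$. Polynomial factors in the decaying variables are absorbed by decreasing $c$.

\subsection{Inner Expansion}
Since $Pd$ vanishes on $\Gamma$, we can write $Pd=a_1d+a_2d^2$, where $a_1$ is a normal extension of
$(Pd/d)|_\Gamma$ and $a_2$ is smooth. Let $\mu=\int_\R\rho^2(\theta')^2/\int_\R(\theta')^2$. By \eqref{eq_centre} and
Lemma \ref{lem_model} there are $\theta_1,\theta_2\in\Ec(\R)$ with
\[
\Lc\theta_1=-\rho\theta',\qquad\Lc\theta_2=(\mu-\rho^2)\theta'.
\]
We define
\[
u^I=\theta(\rho)+\eps^2a_1\theta_1(\rho)+\eps^3a_2\theta_2(\rho)
\]
and require
\begin{equation}\label{eq_h}
Ph=a_1h+\mu a_2\qquad\text{on }\Gamma .
\end{equation}
Off $\Gamma$ this equation holds up to $\Oc(|d|)$. So \eqref{eq_rho} gives
$P\rho=a_1\rho+\eps a_2(\rho^2-\mu)+\Oc(\eps^2(1+|\rho|))$. Moreover $\nabla a_1\cdot\nabla\rho=\Oc(\eps)$ and
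$\nabla a_2\cdot\nabla\rho=\Oc(\eps^{-1})$. The chain rule and Taylor's formula now yield
\begin{align*}
P[\theta(\rho)]&=-\eps^{-2}\theta''+a_1\rho\theta'+\eps a_2(\rho^2-\mu)\theta'+\Oc_I(\eps^2),\\
P[u^I-\theta(\rho)]&=-a_1\theta_1''-\eps a_2\theta_2''+\Oc_I(\eps^2),\\
\eps^{-2}f'(u^I)&=\eps^{-2}f'(\theta)+f''(\theta)(a_1\theta_1+\eps a_2\theta_2)+\Oc_I(\eps^2).
\end{align*}
Adding the three lines, we obtain
\begin{equation}\label{eq_inner}
\Sc(u^I)=\Oc_I(\eps^2).
\end{equation}

\subsection{Boundary Layer Expansion}
We work in one of the sets $U^\pm$ and omit the index $\pm$. Taylor expansion at the contact point in the
coordinates $(d,\sigma)$ defines smooth functions $\gamma_0,\dots,\gamma_3$ of $t$ by
\[
\Delta\sigma=\gamma_0+\Oc(|d|+\sigma),\qquad
\nabla d\cdot\nabla\sigma=\gamma_1d+\gamma_2\sigma+\gamma_3d^2+\Oc(|d|^3+|d|\sigma+\sigma^2).
\]
Call $b(\rho,H,t)$ \emph{admissible} if it is a finite sum of products of a smooth function of $t$ with an
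element of $\Ec(\R^2_+)$. For such $b$, the chain rule and \eqref{eq_rho} give
\begin{align*}
P[b(\rho,H,t)]&=-\eps^{-2}\big(\Delta_yb+2(\nabla d\cdot\nabla\sigma)\,\partial_\rho\partial_Hb\big)-\eps^{-1}\Delta\sigma\,\partial_Hb+\Oc_B(1)\\
&=-\eps^{-2}\Delta_yb-\eps^{-1}Mb+\Oc_B(1),
\end{align*}
where $M:=\gamma_0\partial_H+2(\gamma_1\rho+\gamma_2H)\partial_\rho\partial_H$. We make the ansatz
\[
u^B=\eps b_1(\rho,H,t)+\eps^2b_2(\rho,H,t)
\]
with admissible $b_1,b_2$. Because $u^I=\theta(\rho)+\Oc(\eps^2)$, Taylor expansion of $f'$ at $u^I$ shows
\begin{equation}\label{eq_bl1}
\Sc(u^I+u^B)-\Sc(u^I)=\eps^{-1}\Lc b_1+\big[\Lc b_2-Mb_1+\tfrac12f'''(\theta)b_1^2\big]+\Oc_B(\eps).
\end{equation}

For the boundary condition we require
\begin{equation}\label{eq_hbc}
\partial_\nu h+\gamma_1h=\lambda(t)\qquad\text{at the contact point},
\end{equation}
with a smooth function $\lambda$ still to be found. On $\partial\Omega$ we then have $-\partial_\nu H=\eps^{-1}$ and
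\[
-\partial_\nu\rho=\eps^{-1}\nabla d\cdot\nabla\sigma+\eps\,\partial_\nu h=\gamma_1\rho+\eps(\gamma_3\rho^2+\lambda)+\Oc\big(\eps^2(1+|\rho|)^3\big).
\]
Therefore, on $\partial\Omega$,
\begin{equation}\label{eq_bl2}
-\partial_\nu(u^I+u^B)=\big[\partial_Hb_1+\gamma_1\rho\theta'\big]
+\eps\big[\partial_Hb_2+\gamma_1\rho\,\partial_\rho b_1+(\gamma_3\rho^2+\lambda)\theta'\big]+\Oc_I(\eps^2).
\end{equation}

By \eqref{eq_centre} and Lemma \ref{lem_model} there is a $\hat b\in\Ec(\R^2_+)$ with $\Lc\hat b=0$ and
$-\partial_H\hat b|_{H=0}=\rho\theta'$. We set $b_1=\gamma_1\hat b$. Then we solve
\[
\Lc b_2=Mb_1-\tfrac12f'''(\theta)b_1^2,\qquad
-\partial_Hb_2|_{H=0}=\gamma_1\rho\,\partial_\rho b_1|_{H=0}+\gamma_3\rho^2\theta'+\lambda\theta'
\]
for the pair $(b_2,\lambda)$. The data are linear combinations of finitely many fixed elements of $\Ec(\R^2_+)$ and
$\Ec(\R)$, with coefficients that are smooth in $t$. Applying Lemma \ref{lem_model} to each element gives an
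admissible $b_2$ and a smooth $\lambda$. Neither depends on $h$. With these choices only the remainders are
left on the right sides of \eqref{eq_bl1} and \eqref{eq_bl2}.

\subsection{The Approximate Solution}\label{sec_uA}
It remains to find $h$. In the variables $(z,t)$,
\[
Ph=\partial_th-|\nabla z|^2\partial_z^2h+(Pz)\,\partial_zh,\qquad\partial_\nu h=(\partial_\nu z)\,\partial_zh,
\]
and $\partial_\nu z\ne0$ at the contact points. So \eqref{eq_h}, with \eqref{eq_hbc} at both ends, is a linear
uniformly parabolic Robin problem on $I\times[0,T_0]$ with smooth coefficients and data. Such a problem has a
solution that is smooth on the closed rectangle, provided the initial value is smooth and the
compatibility conditions of all orders hold \cite[Theorem IV.5.3]{LSU}. We arrange this as in \cite{AM}:
extend the problem to $t\in[-1,T_0]$ with right sides vanishing near $t=-1$, and start from zero at $t=-1$.

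Let $\chi\in C_c^\infty((-2\delta_0,2\delta_0))$ be equal to $1$ on $[-\delta_0,\delta_0]$, and let $u^B$ denote the boundary layer
of $U^+$ or $U^-$, respectively. We define
\begin{equation}\label{eq_uA}
u_A^\eps=\chi(d)\big(u^I+\chi(\sigma)u^B\big)+\big(1-\chi(d)\big)\operatorname{sign}d .
\end{equation}
This function is smooth on $\Qb$ and equals $\pm1$ in $Q^\pm\setminus\Gamma(2\delta)$.

\begin{Lemma}\label{lem_uA}
We have $|u_A^\eps-\theta(d/\eps)|\le C\eps$. Moreover, there is a $c_0>0$ such that, with
$E_d=e^{-c_0|d|/\eps}$ and $E_\sigma=e^{-c_0\sigma/\eps}$,
\begin{gather}
|u_A^\eps|\le1+C\eps,\qquad\big|\xi\cdot\nabla u_A^\eps-\eps^{-1}W(u_A^\eps)\big|\le C(\eps+E_\sigma)\quad\text{in }\Qb,\label{eq_A1}\\
|\Sc(u_A^\eps)|\le C\big(\eps E_dE_\sigma+\eps^2E_d+\eps^3\big)\quad\text{in }\Qb,\qquad
|\partial_\nu u_A^\eps|\le C\big(\eps^2E_d+\eps^3\big)\quad\text{on }\partial\Omega.\label{eq_A2}
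\end{gather}
\end{Lemma}
\begin{proof}
Where $|d|\ge\delta_0$, the function $u_A^\eps-\operatorname{sign}d$ and its derivatives are $\Oc(e^{-c/\eps})$, and all claims
follow from $f'(\pm1)=W(\pm1)=0$. So let $|d|\le\delta_0$. If $\sigma\le\delta_0$, then $u_A^\eps=u^I+u^B$. If $\sigma\ge\delta_0$, then
$u_A^\eps-u^I$ and its derivatives are $\Oc(e^{-c/\eps})$. Hence \eqref{eq_A2} follows from \eqref{eq_inner},
\eqref{eq_bl1} and \eqref{eq_bl2}.

The difference $\tilde u=u_A^\eps-\theta(\rho)$ satisfies $|\tilde u|+\eps|\nabla\tilde u|\le C(\eps^2+\eps E_\sigma)$. This gives the
bounds on $u_A^\eps-\theta(d/\eps)$ and $|u_A^\eps|$. It also reduces the second part of \eqref{eq_A1} to
\[
\xi\cdot\nabla[\theta(\rho)]=\theta'(\rho)\big(\eps^{-1}\xi\cdot\nabla d-\eps\,\xi\cdot\nabla h\big)=\eps^{-1}W(\theta(\rho))+\Oc(\eps),
\]
which holds because $\xi\cdot\nabla d=1+\Oc(d^2)$ and $d^2\theta'(\rho)=\Oc(\eps^2)$.
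\end{proof}

\section{Spectral Estimate}\label{sec_SE}
In this section and the next, $u_A^\eps$ is any family of smooth functions satisfying \eqref{eq_A1} and
\eqref{eq_A2}. Fix $t\in[0,T_0]$. For $\psi\in H^1(\Omega)$ we set
\[
\beta=\eps^{-1}W'(u_A^\eps)-\tfrac12\diverg\xi,\qquad Z\psi=\xi\cdot\nabla\psi-\beta\psi,\qquad
|\nabla\psi|_\xi^2=|\nabla\psi|^2-(\xi\cdot\nabla\psi)^2,
\]
and we define the norm
\[
\|\psi\|_*^2=\int_\Omega\psi^2+|\nabla\psi|_\xi^2+(Z\psi)^2 .
\]
It depends on $\eps$ and $t$, and it controls every quantity we need.

\begin{Lemma}\label{lem_norm}
For all $\psi\in H^1(\Omega)$,
\begin{gather}
\eps\|\nabla\psi\|+\|\nabla\psi\|_{L^2(\Omega\setminus\Gamma_t(\delta))}+\|\nabla_\tau\psi\|_{L^2(\Gamma_t(\delta))}\le C\|\psi\|_*,\label{eq_grad}\\
\int_{\partial\Omega}\psi^2+\frac1\eps\int_\Omega E_\sigma\psi^2\le C\|\psi\|\,\|\psi\|_* .\label{eq_trace}
\end{gather}
\end{Lemma}
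\begin{proof}
Let $\xi^\perp$ be the rotation of $\xi$ by $90^\circ$. By Lemma \ref{lem_xi},
\[
|\nabla\psi|_\xi^2=(\xi^\perp\cdot\nabla\psi)^2+(1-|\xi|^2)|\nabla\psi|^2\ge(\xi^\perp\cdot\nabla\psi)^2+cd^2|\nabla\psi|^2 .
\]
Every vector $Y$ can be written as $Y=(1-|\xi|^2)Y+(Y\cdot\xi)\xi+(Y\cdot\xi^\perp)\xi^\perp$. Hence
\begin{equation}\label{eq_Y}
|Y\cdot\nabla\psi|\le C|\nabla\psi|_\xi\qquad\text{for each smooth field $Y$ with $Y\cdot\xi=0$ on }\Gamma .
\end{equation}
The choice $Y=\partial_sX$ bounds $\nabla_\tau\psi$. Outside $\Gamma(\delta)$ we have $|d|\ge c$, so $|\nabla\psi|\le C|\nabla\psi|_\xi$ there.
Finally $|\nabla\psi|\le|\nabla\psi|_\xi+|Z\psi|+C\eps^{-1}|\psi|$. This proves \eqref{eq_grad}.

Now take $Y=(\xi\cdot\nabla\sigma)\xi-\nabla\sigma$. Then $Y\cdot\xi=0$ on $\Gamma$, and \eqref{eq_Y} gives
$\int_\Omega|\diverg(\psi^2Y)|\le C\|\psi\|\,\|\psi\|_*$. On $\partial\Omega$ we have $Y=\nu$ and $E_\sigma=1$. So by the divergence theorem
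\[
\int_{\partial\Omega}\psi^2=\int_\Omega\diverg(\psi^2Y),\qquad
-\frac{c_0}\eps\int_\Omega E_\sigma(Y\cdot\nabla\sigma)\psi^2=\int_\Omega(1-E_\sigma)\diverg(\psi^2Y).
\]
Since $-Y\cdot\nabla\sigma=1+\Oc(\sigma)$ and $\sigma E_\sigma\le C\eps$, the estimate \eqref{eq_trace} follows.
\end{proof}

\begin{Theorem}\label{th_SE}
For all $\psi\in H^1(\Omega)$,
\[
\int_\Omega|\nabla\psi|^2+\eps^{-2}f''(u_A^\eps)\psi^2\ \ge\ \|\psi\|_*^2-C\|\psi\|\,\|\psi\|_*\ \ge\ \tfrac12\|\psi\|_*^2-C\|\psi\|^2 .
\]
\end{Theorem}
\begin{proof}
Expand $(Z\psi)^2$ and integrate the mixed term $-\beta\,\xi\cdot\nabla(\psi^2)$ by parts. There is no boundary term,
because $\xi\cdot\nu=0$. We get
\[
\|\psi\|_*^2=\int_\Omega|\nabla\psi|^2+\big(1+\beta^2+\beta\diverg\xi+\xi\cdot\nabla\beta\big)\psi^2 .
\]
By the definition of $\beta$ and by \eqref{eq_A1},
\begin{align*}
\beta^2+\beta\diverg\xi&=\eps^{-2}W'(u_A^\eps)^2-\tfrac14(\diverg\xi)^2,\\
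\xi\cdot\nabla\beta&=\eps^{-2}(WW'')(u_A^\eps)+\Oc(1+\eps^{-1}E_\sigma).
\end{align*}
So by \eqref{eq_W} the factor of $\psi^2$ is $\eps^{-2}f''(u_A^\eps)+\Oc(1+\eps^{-1}E_\sigma)$. The first inequality now
follows from \eqref{eq_trace}, and the second from Young's inequality.
\end{proof}

\section{Difference Estimate}\label{sec_diff}
We begin with the nonlinear term. The following lemma is a quantitative form of the well-known
cancellation $\int_\R f'''(\theta)(\theta')^3=0$.

\begin{Lemma}\label{lem_nonlin}
Suppose that $f^{(4)}$ is bounded. For $\psi\in H^1(\Omega)$ and $m:=\eps^{-2}\|\psi\|$,
\[
\eps^{-2}\Big|\int_\Omega\big(f'(u_A^\eps+\psi)-f'(u_A^\eps)-f''(u_A^\eps)\psi\big)\psi\Big|\le C_1(m+m^2)\|\psi\|_*^2 .
\]
\end{Lemma}
\begin{proof}
The integrand equals $\frac12f'''(u_A^\eps)\psi^3+\Oc(\psi^4)$. We have $\xi\cdot\nabla u_A^\eps=\eps^{-1}W(u_A^\eps)+\Oc(1)$ by
\eqref{eq_A1}, and $\xi\cdot\nabla\psi=Z\psi+\eps^{-1}W'(u_A^\eps)\psi+\Oc(|\psi|)$. With the last formula in \eqref{eq_W} this gives
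\[
\diverg\big(W''(u_A^\eps)\psi^3\xi\big)=\eps^{-1}f'''(u_A^\eps)\psi^3+3W''(u_A^\eps)\psi^2Z\psi+\Oc(|\psi|^3).
\]
The left side has integral zero. Hence the quantity to be estimated is at most
\[
C\eps^{-1}\|\psi\|_{L^4(\Omega)}^2\|\psi\|_*+C\eps^{-2}\|\psi\|_{L^4(\Omega)}^4 .
\]
Ladyzhenskaya's inequality and \eqref{eq_grad} give
$\|\psi\|_{L^4(\Omega)}^2\le C\|\psi\|\,\|\psi\|_{H^1(\Omega)}\le C\eps m\|\psi\|_*$, and the claim follows.
\end{proof}

\begin{Theorem}\label{th_diff}
For every $K\ge3$ there are $\kappa,\eps_1,C>0$ with the following property. Let $\eps\le\eps_1$ and let
$u_0^\eps\in C^\infty(\overline\Omega)$ satisfy $\partial_\nu u_0^\eps=0$, $|u_0^\eps|\le K$ and $\|u_0^\eps-u_A^\eps(0)\|\le\kappa\eps^2$. Then
\eqref{AC1}--\eqref{AC3} has a unique classical solution on $[0,T_0]$, and $\psi=u^\eps-u_A^\eps$ satisfies
\begin{equation}\label{eq_diff}
\sup_{t\in[0,T_0]}\|\psi(t)\|^2+\int_0^{T_0}\|\psi\|_*^2\,dt\le C\big(\|\psi(0)\|^2+\eps^5\big).
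\end{equation}
\end{Theorem}
\begin{proof}
We first change $f$ outside $[-K-1,K+1]$ so that $f'$ has compact support. This does not affect
\eqref{eq_A1} or \eqref{eq_A2}. The modified problem has a global classical solution $u^\eps$. Subtract the
equations for $u^\eps$ and $u_A^\eps$, multiply by $\psi$ and integrate:
\[
\frac12\frac d{dt}\|\psi\|^2+\int_\Omega|\nabla\psi|^2+\frac{f'(u_A^\eps+\psi)-f'(u_A^\eps)}{\eps^2}\,\psi
=-\int_\Omega\Sc(u_A^\eps)\psi-\int_{\partial\Omega}\psi\,\partial_\nu u_A^\eps .
\]
By \eqref{eq_A2}, \eqref{eq_volumes} and the Cauchy-Schwarz inequality, the right side is at most
\[
C\eps\Big(\int_\Omega E_d^2E_\sigma\Big)^{\frac12}\Big(\int_\Omega E_\sigma\psi^2\Big)^{\frac12}
+C\eps^{\frac52}\big(\|\psi\|+\|\psi\|_{L^2(\partial\Omega)}\big)\le C\eps^{\frac52}\|\psi\|_*,
\]
where the last step uses \eqref{eq_volumes} and \eqref{eq_trace}.

Choose $m_0>0$ with $C_1(m_0+m_0^2)\le\frac14$, and let $\kappa<m_0$. Let $T^*\le T_0$ be maximal such that
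$\|\psi\|\le m_0\eps^2$ on $[0,T^*]$. On this interval Theorem \ref{th_SE}, Lemma \ref{lem_nonlin} and Young's
inequality give
\[
\frac d{dt}\|\psi\|^2+\frac14\|\psi\|_*^2\le C\big(\|\psi\|^2+\eps^5\big).
\]
Gronwall's lemma yields \eqref{eq_diff} on $[0,T^*]$, with $C$ independent of $\kappa$ and $T^*$. The right side
of \eqref{eq_diff} is at most $C(\kappa^2+\eps)\eps^4$, which is less than $m_0^2\eps^4$ if $\kappa$ and $\eps_1$ are small.
Hence $T^*=T_0$.

It remains to undo the change of $f$. The Neumann heat semigroup $e^{t\Delta}$ is a contraction on
$L^\infty(\Omega)$. On a bounded smooth planar domain it satisfies $\|e^{t\Delta}v\|_{L^\infty}\le Ct^{-1/2}\|v\|$ for $0<t\le1$,
see \cite[Section 2.4]{Davies}. Put $t_\eps=\eps^2/\sup|f'|$. Duhamel's formula gives $|u^\eps(t)|\le K+1$ for
$t\le t_\eps$. For $t>t_\eps$ it gives
\[
|u^\eps(t)|\le\big|e^{t_\eps\Delta}u^\eps(t-t_\eps)\big|+1\le\sup|u_A^\eps|+Ct_\eps^{-1/2}\|\psi(t-t_\eps)\|+1\le2+C\eps\le K+1 .
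\]
So $u^\eps$ solves the original problem. It is the only classical solution, since $f'$ is locally Lipschitz.
\end{proof}

\section{Convergence Result}\label{sec_conv}
\begin{Theorem}\label{th_main}
Let $\Gamma$ be a smooth mean curvature flow with $90^\circ$-contact angle on $[0,T_0]$, and let $\delta$, $\nabla_\tau$,
$\partial_n$ be as in Section \ref{sec_setting}. There is an $\eps_0>0$ such that the smooth functions $u_A^\eps$ in
\eqref{eq_uA}, $\eps\in(0,\eps_0]$, satisfy
\[
|u_A^\eps-\theta(d/\eps)|\le C\eps\quad\text{in }\Qb,\qquad u_A^\eps=\pm1\quad\text{in }Q^\pm\setminus\Gamma(2\delta),
\]
and have the following property. Let $R>0$ and let $u_0^\eps\in C^\infty(\overline\Omega)$ satisfy $\partial_\nu u_0^\eps=0$ and
\[
\sup_{\eps\in(0,\eps_0]}\|u_0^\eps\|_{L^\infty(\Omega)}<\infty,\qquad\|u_0^\eps-u_A^\eps(0)\|_{L^2(\Omega)}\le R\eps^{\frac52}
\quad\text{for }\eps\in(0,\eps_0].
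\]
Then there are $C,\eps_1>0$ such that for all $\eps\in(0,\eps_1]$ and all $T\in(0,T_0]$ the solution $u^\eps$ of
\eqref{AC1}--\eqref{AC3} satisfies
\begin{align*}
\sup_{t\in[0,T]}\|(u^\eps-u_A^\eps)(t)\|_{L^2(\Omega)}+\|\nabla(u^\eps-u_A^\eps)\|_{L^2(Q_T\setminus\Gamma(\delta))}&\le C\eps^{\frac52},\\
\|\nabla_\tau(u^\eps-u_A^\eps)\|_{L^2(Q_T\cap\Gamma(\delta))}+\eps\|\partial_n(u^\eps-u_A^\eps)\|_{L^2(Q_T\cap\Gamma(\delta))}&\le C\eps^{\frac52}.
\end{align*}
\end{Theorem}
\begin{proof}
The properties of $u_A^\eps$, including \eqref{eq_A1} and \eqref{eq_A2}, were shown in Section \ref{sec_uA}. Choose
$K\ge3$ with $|u_0^\eps|\le K$ for all $\eps$. For small $\eps$ we have $R\eps^{5/2}\le\kappa\eps^2$. So Theorem \ref{th_diff}
applies, and the right side of \eqref{eq_diff} is at most $C\eps^5$. The estimates follow from \eqref{eq_grad}
and $|\partial_n\psi|\le C|\nabla\psi|$.
\end{proof}

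\begin{Remark}
\begin{enumerate}
\item In particular $u_A^\eps\to\pm1$ uniformly on compact subsets of $Q^\pm$. Theorem \ref{th_main} contains
\cite[Theorem 6.1]{AM}, where the estimates are asserted for $T\le T_1$ with some $T_1>0$.
\item The expansion is not unique, since initial values of height functions can be varied. The error
estimates also hold for the particular approximate solution of \cite[Section 3.3]{AM}. Indeed,
\eqref{eq_A2} is then \cite[Lemma 3.6]{AM}. The bound \eqref{eq_A1} follows as in Lemma \ref{lem_uA}, because the
coordinates used there satisfy $\nabla r=\xi$ and $\xi\cdot\nabla s=0$ on $\Gamma$ and $|\nabla r|^2=1+\Oc(d^2)$, so that
$\xi\cdot\nabla r=1+\Oc(d^2)$ and $\xi\cdot\nabla s=\Oc(|d|)$. Hence Theorem \ref{th_diff} applies.
\end{enumerate}
\end{Remark}

\end{document}
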